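\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{KLS conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\title{A coupling proof of the spectral gap\\ for some invariant log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huet's theorem that the conjecture of Kannan, Lov\'asz, and Simonovits passes from convex bodies $B_1,\ldots,B_k$ to log-concave measures of the form $\rho(x_0,|x_1|_{B_1},\ldots,|x_k|_{B_k})\,dx$. It consists in replacing the norms $|x_i|_{B_i}$ by independent variables while keeping the directions. The proof removes Huet's smoothness and sign assumptions on the mixed derivatives of $\rho$. It also reduces the case of convex bodies of revolution to that of the Gaussian measure.
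\end{abstract}

\section{Introduction}

Let $\mu$ be a log-concave probability measure on $\R^n$, by which we mean one with a log-concave density, and let $X$ have law $\mu$. The basic example is the uniform probability $\mu_K$ on a convex body $K$. We call $\mu$ isotropic when
\[
\E X=0\qquad\text{and}\qquad \E\scal{X}{y}^2=\frac{\E|X|^2}{n}\,|y|^2\quad\text{for all }y\in\R^n,
\]
where $|\cdot|$ is the Euclidean norm. The Poincar\'e constant $\CP(\mu)$ of a probability measure is the least number such that
\[
\Var_\mu f\le \CP(\mu)\int|\nabla f|^2\,d\mu
\]
for all smooth $f\in L^2(\mu)$. For an isotropic measure, linear functions give $\CP(\mu)\ge \E|X|^2/n$. Kannan, Lov\'asz, and Simonovits \cite{KLS} predicted that this bound has the right order.

\begin{conjecture}
There is a universal constant $C$ such that $\CP(\mu)\le C\,\E|X|^2/n$ for every $n$ and every isotropic log-concave probability measure $\mu$ on $\R^n$.
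\end{conjecture}

Among the first cases to be settled were spherically symmetric measures (Bobkov \cite{Bobkov}) and $\ell^p$-balls (Sodin \cite{Sodin}, Lata{\l}a and Wojtaszczyk \cite{LW}). Huet \cite{Huet} then showed that the conjecture passes from a convex body $B$ to the measures $\rho(|x|_B)dx$, where $|\cdot|_B$ is the gauge of $B$. Under a sign condition on the mixed derivatives of $\rho$, the same was shown for densities depending on several gauges and a few free variables. The proof writes the measure as a mixture of uniform measures. It estimates the mixing law by repeated integration by parts and the bound $\CP(\mu)\le C\,\E|X-\E X|^2$ of \cite{KLS}, tensorizes, and concludes with Theorem~\ref{thm:milman} below.

Proofs of the whole conjecture appeared in October 2026. That of Bizeul, Klartag, and Lehec \cite{BKL} combines a criterion of Song and Zhang with cumulant estimates of all orders, obtained by stochastic localization. That of Balasubramanian and Kasiviswanathan \cite{BK} is a variational argument on tensor fields. These results contain Huet's, but they are much deeper, and we make no use of them.

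The purpose of this note is to show that Huet's results follow from Theorem~\ref{thm:milman} and a second moment computation. We write $X=R\theta$ with $R=|X|_B$, and compare $X$ with $Y=R'\theta$, where the independent radius $R'$ is chosen so that $Y$ is uniform on a dilate of $B$. The two vectors are so close in $L^2$ that a Lipschitz function has almost the same variance under either law. There is no mixing law to study and no integration by parts. With several gauges, the radii are treated one at a time, and this is why the sign condition disappears. Section~\ref{sec:sym} deals with the measures $\rho(|x|_B)dx$, and Section~\ref{sec:rev} with the general case and bodies of revolution.

The ingredients have precedents. The stability of the spectral gap of log-concave measures under Wasserstein perturbations is due to E.~Milman \cite[Section~5]{Milman12}. Cattiaux and Guillin \cite[Section~2]{CG} recover Bobkov's theorem from Milman's by projecting radially onto a Euclidean sphere. Kolesnikov and Milman pass from the cone measure on $\partial B$ to $\mu_B$ by a Hardy inequality \cite{KM14}, and in \cite{KM18} they combine this with a Wasserstein estimate between the cone measure and a measure on an annulus. These are the closest arguments we know of. Here the measure and the bodies are coupled directly, so that no inequality on $\partial B$ is needed.

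We adopt the terminology of \cite{Huet}.
\begin{definition}
An isotropic log-concave probability $\mu$ on $\R^n$ \emph{satisfies KLS with constant $C$} if $\CP(\mu)\le C\,\E|X|^2/n$. A convex body $B$ is isotropic, or satisfies KLS with constant $C$, when $\mu_B$ has that property.
\end{definition}
This property is unaffected by dilations, and it forces $C\ge1$. We write $X\sim\mu$ when $X$ has law $\mu$, and then $\CP(X)$ stands for $\CP(\mu)$.

Three textbook facts will be used. Integrating a log-concave function over some of its variables gives a log-concave function \cite{Prekopa}. The Poincar\'e constant of a product measure is the largest of those of its factors, and that of the standard Gaussian measure is $1$ \cite[Chapter~4]{BGL}. The only other result we quote is the following, which is also the last step of the proofs in \cite{Huet}.

\begin{theorem}[E.~Milman {\cite[Theorem~2.4]{Milman09}}]\label{thm:milman}
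There is a universal constant $c$ such that every log-concave probability measure $\mu$ on $\R^n$ satisfies
\[
\CP(\mu)\le c\,\sup\big\{\Var_\mu f\ ;\ f:\R^n\to\R\text{ smooth and $1$-Lipschitz}\big\}.
\]
\end{theorem}
The letter $c$ denotes this constant throughout.

\section{$B$-symmetric log-concave measures}\label{sec:sym}

Fix a convex body $B\subset\R^n$, not necessarily symmetric, with $0$ in its interior. Its gauge is $|x|_B=\inf\{\lambda>0\,;\ x\in\lambda B\}$. The cone measure $\sigma_B$ is the image of $\mu_B$ under $x\mapsto x/|x|_B$, and integration in polar coordinates reads
\begin{equation}\label{eq:polar}
\int_{\R^n}g(x)\,dx=n\Vol(B)\int_0^\infty r^{n-1}\int_{\partial B}g(r\theta)\,d\sigma_B(\theta)\,dr
\end{equation}
for measurable $g\ge0$.

A probability measure $\mu(dx)=\rho(|x|_B)dx$, with $\rho$ log-concave and non-increasing, is called a \emph{$B$-symmetric log-concave measure}. This class contains $\mu_B$ and is stable under dilations. By \eqref{eq:polar}, $\mu$ is the law of $R\theta$, where $R$ and $\theta$ are independent, $\theta\sim\sigma_B$, and $R$ has density $n\Vol(B)r^{n-1}\rho(r)$ on $(0,\infty)$. We call $R$ a \emph{radius} of $\mu$. The law of $\theta$ does not depend on $\rho$. In particular, if one $B$-symmetric log-concave measure is isotropic, then all of them are.

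\begin{proposition}\label{prop:sym}
Let $\mu$ and $\nu$ be $B$-symmetric log-concave measures. If $\nu$ is isotropic and satisfies KLS with constant $C$, then $\mu$ satisfies KLS with constant $6cC$.
\end{proposition}

The choice $\nu=\mu_B$ gives \cite[Proposition~4]{Huet}. The proof starts from a classical moment inequality, which goes back to \cite{KPB} and plays a similar role in \cite{Bobkov,Huet}. We include the usual crossing argument.

\begin{lemma}\label{lem:radius}
If $R$ has density $p(r)=r^{n-1}h(r)$ on $(0,\infty)$, with $h$ log-concave, then
\[
(\E R)^2\ge\frac{n}{n+1}\,\E R^2.
\]
\end{lemma}
\begin{proof}
Being log-concave, $p$ has moments of all orders. Let $q$ be the probability density proportional to $r^{n-1}e^{-nr/\E R}$. It has mean $\E R$ and second moment $\frac{n+1}{n}(\E R)^2$, so we have to show that $\int r^2(p-q)\,dr\le0$. Since $p/q$ is log-concave, the non-empty set $\{p\ge q\}$ is an interval, with endpoints $0\le a\le b\le\infty$. Moreover, $p-q$ integrates to zero against affine functions. If $b<\infty$, then
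\[
\int_0^\infty r^2(p-q)\,dr=\int_0^\infty(r-a)(r-b)(p-q)\,dr\le0,
\]
because the last integrand is non-positive. If $b=\infty$, then $(r-a)(p-q)$ is non-negative with zero integral, so $p=q$ almost everywhere.
\end{proof}

The next lemma is the main point: changing the radius moves the vector very little.

\begin{lemma}\label{lem:coupling}
Let $R$ and $R'$ be radii of two $B$-symmetric log-concave measures and let $\theta\sim\sigma_B$, the three variables being independent. If $X=R\theta$ and $Y=R'\theta$ satisfy $\E|X|^2=\E|Y|^2$, then
\[
\E|X-Y|^2\le\frac{2}{n+1}\,\E|X|^2.
\]
\end{lemma}
\begin{proof}
By independence, the hypothesis means that $\E R^2=\E R'^2$. Applying Lemma~\ref{lem:radius} to both radii, we get
\[
\E\scal{X}{Y}=\E R\ \E R'\ \E|\theta|^2\ge\frac{n}{n+1}\,\E R^2\,\E|\theta|^2=\frac{n}{n+1}\,\E|X|^2.
\]
It remains to write $\E|X-Y|^2=2\,\E|X|^2-2\,\E\scal{X}{Y}$.
\end{proof}

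Theorem~\ref{thm:milman} converts such an estimate into a Poincar\'e inequality (compare \cite[Section~5]{Milman12}).

\begin{lemma}\label{lem:transfer}
Let $X$ and $Y$ be square integrable random vectors of the same dimension, defined on one probability space. If the law of $X$ is log-concave, then
\[
\CP(X)\le 2c\,\big(\CP(Y)+\E|X-Y|^2\big).
\]
\end{lemma}
\begin{proof}
For every smooth $1$-Lipschitz function $f$,
\[
\Var f(X)\le 2\,\Var f(Y)+2\,\E\big(f(X)-f(Y)\big)^2\le 2\,\CP(Y)+2\,\E|X-Y|^2,
\]
and Theorem~\ref{thm:milman} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Dilate $\nu$ so that $\int|x|^2d\nu=\int|x|^2d\mu=:ns^2$, and take $X\sim\mu$ and $Y\sim\nu$ as in Lemma~\ref{lem:coupling}. Then $\CP(Y)\le Cs^2$ and $\E|X-Y|^2\le2s^2$. Lemma~\ref{lem:transfer} gives $\CP(\mu)\le2c(C+2)s^2\le6cCs^2$.
\end{proof}

\begin{remark}
One may also take $\mu=\mu_B$. For instance, let $B$ be the $\ell^p$-ball, $1\le p<\infty$, and let $\nu$ have density proportional to $\exp(-|x|_B^p)$. This is a product of identical even log-concave measures on the line. Each factor satisfies KLS with constant $c$ by Theorem~\ref{thm:milman}, and hence so does $\nu$. Thus $\ell^p$-balls satisfy KLS with constant $6c^2$, uniformly in $n$ and $p$, as first proved with other constants in \cite{Sodin,LW}.
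\end{remark}

\section{Convex bodies of revolution}\label{sec:rev}

We turn to densities that depend on several gauges and on some free variables. Let $n_0\ge0$ and $n_1,\ldots,n_k\ge1$ be integers with sum $N$. For $1\le i\le k$, let $B_i\subset\R^{n_i}$ be a convex body with $0$ in its interior. Let $\rho:\R^{n_0}\times[0,\infty)^k\to[0,\infty)$ be log-concave and non-increasing in each of its last $k$ variables, and suppose that
\[
\mu(dx)=\rho\big(x_0,|x_1|_{B_1},\ldots,|x_k|_{B_k}\big)\,dx
\]
is a probability measure on $\R^N$. It is log-concave because the gauges are convex.

\begin{proposition}\label{prop:rev}
Assume that, for each $1\le i\le k$, some isotropic $B_i$-symmetric log-concave measure $\nu_i$ satisfies KLS with constant $C$. If $\mu$ is isotropic, then it satisfies KLS with constant $2c\,(C+n_0+2k)$.
\end{proposition}

With $\nu_i=\mu_{B_i}$ this contains \cite[Proposition~7]{Huet}. There, $\rho$ is also required to be smooth and to satisfy
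\[
(-1)^j\partial_{k-j+1}\cdots\partial_k\,\rho\ge0\qquad(1\le j\le k),
\]
and the constant obtained is of order $C+k(n_0+k^2)$. Taking $\nu_i$ Gaussian instead gives \cite[Corollary~8]{Huet}, as well as \cite[Proposition~10]{Huet}, whose proof is omitted there.

\begin{corollary}\label{cor:rev}
Every isotropic log-concave probability measure of the form $\rho(x_0,|x_1|,\ldots,|x_k|)\,dx$ satisfies KLS with constant $2c\,(1+n_0+2k)$. In particular, isotropic convex bodies of revolution satisfy KLS with constant $8c$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:rev}]
Let $X=(X_0,X_1,\ldots,X_k)\sim\mu$ and $s^2=\E|X|^2/N$. By isotropy, $\E|X_i|^2=n_is^2$ for $0\le i\le k$.

Apply \eqref{eq:polar} in each of the last $k$ blocks. This shows that $X_i=R_i\theta_i$ for $i\ge1$, where the variables $\theta_i\sim\sigma_{B_i}$ are independent of one another and of $(X_0,R_1,\ldots,R_k)$, and the latter vector has density proportional to $\rho(x_0,r)\prod_jr_j^{n_j-1}$. Hence $R_i$ has density proportional to $r_i^{n_i-1}h_i(r_i)$, where
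\[
h_i(r_i)=\int\rho(x_0,r)\,dx_0\prod_{j\ne i}r_j^{n_j-1}dr_j.
\]
The function $h_i$ is non-increasing, and it is log-concave because the integrand is. So the law of $X_i$ is a $B_i$-symmetric log-concave measure with radius $R_i$.

Dilate each $\nu_i$ so that $\int|x|^2d\nu_i=n_is^2$. Let $R'_1,\ldots,R'_k$ be radii of $\nu_1,\ldots,\nu_k$, independent of one another and of $X$, and set
\[
Y=(0,R'_1\theta_1,\ldots,R'_k\theta_k).
\]
The last $k$ blocks of $Y$ are independent, with laws $\nu_1,\ldots,\nu_k$. Therefore
\[
\CP(Y)\le\max_i\CP(\nu_i)\le Cs^2.
\]
On the other hand, Lemma~\ref{lem:coupling} applies to each block and gives
\[
\E|X-Y|^2\le\E|X_0|^2+\sum_{i=1}^k\frac{2}{n_i+1}\,\E|X_i|^2\le(n_0+2k)\,s^2.
\]
By Lemma~\ref{lem:transfer}, $\CP(\mu)\le2c\,(C+n_0+2k)\,s^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rev}]
Restrict the density to the points $(x_0,r_1e_1,\ldots,r_ke_k)$, where the $e_i$ are fixed unit vectors and $r_i\in\R$. We obtain a log-concave function which is even in each $r_i$. Hence $\rho$ is log-concave and non-increasing in its last $k$ variables. Proposition~\ref{prop:rev} now applies with $B_i$ the Euclidean ball, $\nu_i$ the standard Gaussian measure, and $C=1$. The axis of an isotropic body of revolution contains its barycenter $0$, so after a rotation its uniform measure has the above form with $n_0=k=1$.
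\end{proof}

\end{document}
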